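\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\var}{var}
\newcommand\M{\mathrm M}
\newcommand\R{\mathbb R}
\newcommand\intd{\mathop{}\!\mathrm{d}}
\newcommand\lm[1]{\mathcal L(#1)}

\title{Convexity and the second derivative of the maximal function in one dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Weigt proved that the uncentered Hardy-Littlewood maximal operator satisfies
\(\var((\M f)')\leq C\var(f')\) on a class of functions which includes all even functions
that decrease away from the origin, and that this bound fails in general.
We give short proofs of both results.
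For the first we exhibit a convex function whose sum with \(\M f\) is convex.
This needs no regularization and gives an explicit constant, which is \(3-2\log2\) in the even case.
For the second we use a variant of Weigt's example whose maximal function can be computed exactly.
\end{abstract}

\begingroup
\renewcommand\thefootnote{}\footnotetext{%
2020 \textit{Mathematics Subject Classification.} 42B25, 26A45, 26A51.\\
\textit{Key words and phrases.} maximal function, second derivative, convex function.}
\endgroup

\section{Introduction}

\subsection{Background}

\subsubsection{First derivatives}
For a locally integrable \(f:\R\to\R\) we denote averages and the uncentered Hardy-Littlewood
maximal function by
\[
A_f(y,x)=\frac1{x-y}\int_y^xf,
\qquad
\M f(x)=\sup_{y<x<z}A_f(y,z).
\]
As in \cite{Wei24}, no absolute value is taken.
The regularity theory of maximal functions goes back to Kinnunen \cite{Kin97}, who bounded
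the gradient of the maximal function in \(L^p(\R^d)\) for \(p>1\).
The endpoint \(p=1\), raised in general by Haj\l asz and Onninen \cite{HO04}, was settled on the line
by Tanaka \cite{Tan02} for the uncentered and by Kurka \cite{Kur15} for the centered operator.
For the uncentered operator on the line the best constants are known from \cite{AP07} for \(p=1\),
from \cite{ACP12} for \(p=\infty\), and from \cite{LMP26} in between.

\subsubsection{Higher derivatives}
The maximal function of a smooth function may have corners.
The natural estimate of second order is therefore
\begin{equation}
\label{eq_goal}
\var((\M f)')\leq C\var(f').
\end{equation}
Temur \cite{Tem22} proved its discrete analogue for characteristic functions, and
Liao, Madrid, Palsson and Weigt \cite{LMPW26} found the best constant in that setting.
On the real line Weigt \cite{Wei24} showed that \eqref{eq_goal} is false in general but true for
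even functions which decrease away from the origin.
The purpose of this note is to simplify his proofs, which are the only ones we know of.

\subsection{Variation and convex functions}

For an open interval \(U\) we denote by \(\var_U(g)\) the total mass in \(U\) of the
distributional derivative of \(g\), which is \(\infty\) unless that derivative is a finite measure on \(U\).
We omit \(U\) if \(U=\R\).
For \(1\leq q<\infty\) the \(q\)-variation \(\var^q(g)\) is the supremum of
\((\sum_i|g(x_{i+1})-g(x_i)|^q)^{1/q}\) over all finite increasing sequences of points of approximate
continuity of \(g\), so that \(\var^1=\var\).
Lebesgue measure is denoted by \(\mathcal L\).

We need two standard facts.
If \(\var(f')<\infty\), then integrating the Jordan decomposition of \(f'\) shows that,
after changing \(f\) on a null set,
\begin{equation}
\label{eq_jordan}
f=f_1-f_2
\quad\text{with \(f_1,f_2\) convex and Lipschitz and}\quad
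\var(f_2')\leq\var(f').
\end{equation}
If \(\varphi:\R\to\R\) is convex, then \(\varphi'\) is nondecreasing and hence
\begin{equation}
\label{eq_growth}
\var(\varphi')
=\varphi'(+\infty)-\varphi'(-\infty)
=\lim_{R\to\infty}\frac{\varphi(R)+\varphi(-R)}R
\in[0,\infty].
\end{equation}

\subsection{Second derivatives}

\subsubsection{The results}
The following three theorems are Theorems~1.1, 1.2 and~1.4 of \cite{Wei24}, where the constants
are not made explicit.

\begin{theorem}
\label{theo_counterexample}
Let \(1\leq q<\infty\) and \(C>0\).
Then there is a Lipschitz function \(f\), strictly increasing on \((-\infty,0)\) and strictly
decreasing on \((0,\infty)\), for which both
\[
\sup_{\lambda>0}\lambda\,\lm{\{|(\M f)''|>\lambda\}}>C\var(f')
\qquad\text{and}\qquad
\var^q((\M f)')>C\var^q(f').
\]
\end{theorem}

\begin{theorem}
\label{theo_even}
If \(f\) is even and nonincreasing on \((0,\infty)\), then \eqref{eq_goal} holds with \(C=3-2\log2\).
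\end{theorem}

Call \(f\) \emph{unimodal} if it is nondecreasing on \((-\infty,0)\) and nonincreasing on \((0,\infty)\),
and write \(\check f(x)=f(-x)\).

\begin{theorem}
\label{theo_general}
Let \(c>0\) and \(C_c=1+2c-2\log(1+c)\).
Assume that \(f\) is unimodal and that
\begin{equation}
\label{eq_restricted}
\M f(x)=\sup_{y\geq-cx,\ y\neq x}A_f(y,x)
\qquad\text{for all }x>0.
\end{equation}
Then \(\var_{(0,\infty)}((\M f)')\leq C_c\var(f')\).
If \(\check f\) satisfies \eqref{eq_restricted} as well, then
\[
\var((\M f)')\leq C_c\var(f').
\]
\end{theorem}

In \cite[Theorem~1.4]{Wei24} the hypothesis is written out only for \(x>0\), but its mirror image is
implicit: the proof treats \(x<0\) by symmetry, and \cite[Theorem~2.13]{Wei24} assumes it on both sides.
It cannot be omitted from the bound on the whole line, see Remark~\ref{rem_bothsides}.
The linear growth of \(C_c\) is optimal, see Remark~\ref{rem_linear}.

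Theorem~\ref{theo_even} is deduced from Theorem~\ref{theo_general} as in \cite{Wei24}.

\begin{lemma}
\label{lem_criterion}
If \(f\) is unimodal and \(f(-cx)\leq f(x)\) for all \(x>0\), then \eqref{eq_restricted} holds.
\end{lemma}

\begin{proof}
For \(y<x<z\) the average \(A_f(y,z)\) is a convex combination of \(A_f(y,x)\) and \(A_f(z,x)\),
and the latter two are limits of averages over open intervals containing \(x\).
Thus \(\M f(x)=\sup_{y\neq x}A_f(y,x)\).
If \(y<-cx<0\), then \(f\leq f(-cx)\) on \((y,-cx)\) and \(f\geq f(-cx)\) almost everywhere on \((-cx,x)\),
so \(A_f(y,x)\leq A_f(-cx,x)\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo_even}]
By Lemma~\ref{lem_criterion} the function \(f=\check f\) satisfies \eqref{eq_restricted} with \(c=1\),
and \(C_1=3-2\log2\).
\end{proof}

\subsubsection{The method}
Weigt proves Theorem~\ref{theo_general} by following the endpoint of the maximizing interval.
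He derives a differential equation for \((\M f)'\), estimates its oscillation between zeros of
\((\M f)''\) scale by scale, and removes the necessary smoothness and slope assumptions by approximation.
The proof in Section~\ref{sec_proof} does not look at maximizing intervals.
We write \(\M f\) as a supremum of averages of dilations of \(f\), and observe that one and the same
convex function can be added to all these averages to make them convex.

Adding a common convex function before taking a supremum is a classical device for differences of
convex functions \cite{Har59,VZ89} and for semiconvex functions \cite{CS04}.
It may be viewed as a second order counterpart of the fact that a supremum of \(L\)-Lipschitz functions is
\(L\)-Lipschitz, which underlies the first order theory \cite{Kin97,HO04}.
The parametrization of intervals as \((-tx,x)\) is used in \cite{LMP26} to compute extremizing
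sequences for first order bounds.

In Section~\ref{sec_counterexample} we prove Theorem~\ref{theo_counterexample}.
The design of the example is Weigt's: it is steep to the right of the origin, and to the left it has a
small slope which is lowered further on a geometric sequence of intervals.
Our simplification is to use the left endpoint of the maximizing interval as the independent variable.
Then \(\M f\) is given by a closed formula, which replaces the asymptotic expansions of \cite{Wei24},
and a single estimate yields both assertions of the theorem.

\section{Proof of the variation bound}
\label{sec_proof}

\begin{proposition}
\label{prop_convex}
Let \(c>0\), and let \(f:\R\to\R\) be continuous and bounded from above with \(\var(f')<\infty\).
Then the function
\[
F(x)=\sup_{0\leq t\leq c}\frac1{1+t}\int_{-t}^1f(sx)\intd s,
\qquad x\in\R,
\]
satisfies \(\var(F')\leq C_c\var(f')\).
\end{proposition}

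\begin{proof}
Write \(f=f_1-f_2\) as in \eqref{eq_jordan}.
For \(0\leq t\leq c\) let \(k_t=(1+t)^{-1}1_{[-t,1]}\), and let \(k=\sup_{0\leq t\leq c}k_t\).
Explicitly, \(k=1\) on \([0,1]\), \(k(s)=1/(1+|s|)\) on \([-c,0]\), and \(k=0\) elsewhere.
Define
\[
G(x)=\int k(s)f_2(sx)\intd s.
\]
Then
\[
F(x)+G(x)
=\sup_{0\leq t\leq c}
\Bigl[\int k_t(s)f_1(sx)\intd s+\int\bigl(k(s)-k_t(s)\bigr)f_2(sx)\intd s\Bigr].
\]
The weights \(k\), \(k_t\) and \(k-k_t\) are nonnegative, and \(x\mapsto f_i(sx)\) is convex for every
\(s\in\R\).
Hence \(G\) is convex, and so is \(F+G\), being a supremum of convex functions.
Moreover \(F+G\leq\sup f+G\), so \eqref{eq_growth} gives \(\var((F+G)')\leq\var(G')\), and therefore
\[
\var(F')\leq\var((F+G)')+\var(G')\leq2\var(G').
\]
Finally, since \(f_2\) is Lipschitz, \eqref{eq_growth} and dominated convergence yield
\[
\var(G')
=\lim_{R\to\infty}\int k(s)\frac{f_2(sR)+f_2(-sR)}R\intd s
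=\var(f_2')\int k(s)|s|\intd s,
\]
and \(\int k(s)|s|\intd s=\frac12+c-\log(1+c)=C_c/2\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo_general}]
We may assume \(\var(f')<\infty\) and replace \(f\) by its continuous representative, which is unimodal,
has the same averages, and is bounded from above by \(f(0)\).
Let \(x>0\).
Since \(f\) is nonincreasing on \((0,\infty)\), we have \(A_f(y,x)\leq A_f(0,x)\) for all \(y>0\), \(y\neq x\).
So in \eqref{eq_restricted} only \(y=-tx\) with \(0\leq t\leq c\) is needed, and
\[
A_f(-tx,x)=\frac1{1+t}\int_{-t}^1f(sx)\intd s.
\]
Thus \(\M f=F\) on \((0,\infty)\).
If \(\check f\) satisfies \eqref{eq_restricted} too, the same argument gives
\(\M f(x)=\M\check f(-x)=F(x)\) for \(x<0\).
Both claims now follow from Proposition~\ref{prop_convex}.
\end{proof}

\section{The counterexample}
\label{sec_counterexample}

Let \(0<\varepsilon\leq1/4\) and \(N\in\mathbb N\), and let \(I_n=(4^n,2\cdot4^n)\) for \(n=4,\ldots,N+3\).
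For \(b>0\) set
\[
v(b)=
\begin{cases}
\varepsilon^2/b&b\in I_4\cup\ldots\cup I_{N+3},\\
\varepsilon^2&\text{otherwise},
\end{cases}
\qquad
h(b)=\int_0^bv,
\]
and define
\[
f(x)=
\begin{cases}
-x&x\geq0,\\
-h(-x)&x<0.
\end{cases}
\]
This function is Lipschitz, strictly increasing on \((-\infty,0)\) and strictly decreasing on \((0,\infty)\).
We further set
\[
r(b)=\Bigl(h(b)^2+2\int_0^bsv(s)\intd s\Bigr)^{1/2},
\qquad
X(b)=h(b)+r(b).
\]

We have \(v\leq\varepsilon^2\) everywhere.
On the other hand, if \(j\in\mathbb Z\) is such that \(b/4<4^j\leq b\), then \(v=\varepsilon^2\) on
\((4^j/2,4^j)\), which gives
\(r(b)^2\geq\frac34\varepsilon^216^j\geq\frac3{64}\varepsilon^2b^2\).
Consequently, for all \(b>0\),
\begin{equation}
\label{eq_sizes}
\varepsilon b/5\leq r(b)\leq2\varepsilon b,
\qquad
r(b)\leq X(b)\leq b.
\end{equation}
As \(X\) is continuous and strictly increasing, it is a homeomorphism of \((0,\infty)\), and the
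open intervals \(J_n=X(I_n)\) are pairwise disjoint.

\begin{lemma}
\label{lem_formula}
For all \(b>0\) we have \(\M f(X(b))=A_f(-b,X(b))=-h(b)\).
\end{lemma}

\begin{proof}
Fix \(b\), abbreviate \(h=h(b)\), \(r=r(b)\), \(X=X(b)\), and let \(g=f+h\).
By Fubini's theorem and the definition of \(r\),
\[
\int_{-b}^Xg
=\int_0^bsv(s)\intd s+hX-\frac{X^2}2
=\int_0^bsv(s)\intd s+\frac{h^2-r^2}2
=0.
\]
The function \(g\) is nonnegative on \([-b,h]\) and negative elsewhere, and \(X>h\).
Hence \(y\mapsto\int_y^Xg\) increases on \((-\infty,-b]\), decreases on \([-b,h]\) and increases on \([h,X]\).
It vanishes at \(-b\) and at \(X\), so for \(y<X<z\) we get \(\int_y^zg\leq\int_y^Xg\leq0\).
This shows \(\M f(X)\leq-h=A_f(-b,X)\leq\M f(X)\).
\end{proof}

\begin{lemma}
\label{lem_curvature}
For \(n=4,\ldots,N+3\) we have \(\lm{J_n}>\varepsilon/3\), and on \(J_n\) the function \(\M f\) is smooth
with \((\M f)''>1/400\).
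\end{lemma}

\begin{proof}
Let \(w=r/(X+b)\), so that \(\varepsilon/10\leq w\leq2\varepsilon\) by \eqref{eq_sizes}.
On \(I_n\) all of \(v,h,r,X,w\) are smooth functions of \(b\).
From \(rr'=(h+b)v\) we obtain
\[
X'=v+\frac{(h+b)v}r=\frac vw\geq\frac\varepsilon{2b},
\]
and thus \(\lm{J_n}=\int_{I_n}X'\geq\frac\varepsilon2\log2>\varepsilon/3\).
By Lemma~\ref{lem_formula} the function \(\M f=-h\circ X^{-1}\) is smooth on \(J_n\) with
\((\M f)'(X)=-v/X'=-w\).
Differentiating once more and using \(r'=X'-v\) and \(X'=v/w\),
\[
(\M f)''(X)
=-\frac{w'}{X'}
=\frac{w(X'+1)-(X'-v)}{(X+b)X'}
=\frac{w^2/v+2w-1}{X+b}.
\]
For \(b\in I_n\) we have \(w^2/v\geq b/100\) and \(b>200\).
So the numerator exceeds \(b/200\), while the denominator is at most \(2b\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo_counterexample}]
Take \(N\geq\varepsilon^{-2q}\) and let \(p\in\{1,q\}\), so that \(N^{1/p}\varepsilon^2\geq1\).
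The function \(u=f'+1_{(0,\infty)}\) takes values in \([0,\varepsilon^2]\).
Each \(I_n\) contributes at most \(2\varepsilon^2\) to its variation and the origin contributes
\(\varepsilon^2\), so \(\var(u)\leq3N\varepsilon^2\).
It follows that \(\var^p(u)^p\leq\varepsilon^{2(p-1)}\var(u)\leq3N\varepsilon^{2p}\), and hence
\[
\var^p(f')\leq1+3N^{1/p}\varepsilon^2\leq4N^{1/p}\varepsilon^2.
\]
By Lemma~\ref{lem_curvature} the derivative \((\M f)'\) increases by more than \(\varepsilon/1200\) on each of
the \(N\) disjoint intervals \(J_n\), and
\[
\var^p((\M f)')\geq\frac{N^{1/p}\varepsilon}{1200},
\qquad
\frac1{400}\,\lm{\{(\M f)''>1/400\}}\geq\frac{N\varepsilon}{1200}.
\]
Therefore
\begin{equation}
\label{eq_ratios}
\frac{\var^p((\M f)')}{\var^p(f')}\geq\frac1{4800\,\varepsilon},
\qquad
\frac{\sup_{\lambda>0}\lambda\,\lm{\{|(\M f)''|>\lambda\}}}{\var(f')}\geq\frac1{4800\,\varepsilon},
\end{equation}
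and it remains to choose \(\varepsilon<1/(4800\,C)\).
\end{proof}

\begin{remark}
\label{rem_bothsides}
For \(c\geq\varepsilon^2\) and \(x>0\) we have \(\check f(-cx)=-cx\leq-h(x)=\check f(x)\).
By Lemma~\ref{lem_criterion} the reflected example \(\check f\) thus satisfies \eqref{eq_restricted}.
Since \eqref{eq_ratios} is invariant under reflection and \(\varepsilon\) is arbitrarily small, there is no
\(c>0\) for which \eqref{eq_restricted} alone implies \eqref{eq_goal} on the whole line.
\end{remark}

\begin{remark}
\label{rem_linear}
Let \(c\geq20\) and \(\varepsilon=5/c\).
Then \(b\leq cX(b)\) by \eqref{eq_sizes}, so \(f\) satisfies \eqref{eq_restricted} by
Lemma~\ref{lem_formula}, and so does \(\check f\) by Remark~\ref{rem_bothsides}.
By \eqref{eq_ratios} with \(p=1\), the best constant in Theorem~\ref{theo_general} lies between
\(c/24000\) and \(1+2c\).
\end{remark}

\end{document}
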